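\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Gibbs samplers with monotone likelihood ratio]{Spectral gaps and recurrence for Gibbs samplers with monotone likelihood ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two component Gibbs sampler of a one parameter family with monotone likelihood ratio, such as an exponential family, under an arbitrary prior. Let $c(u)$ be the quadratic Bayes risk for estimating whether the parameter lies above its prior $u$-quantile. We show that the relaxation time is determined by the Muckenhoupt characteristic
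\begin{equation*}
A=\sup_{0<u<1}\min \{u,1-u\}\left\vert \int_{1/2}^{u}\frac{dv}{c(v)^{2}}\right\vert ,
\end{equation*}
in the sense that $\frac18A\leq \trel\leq 13A$. No conjugacy, smoothness or moment condition is needed. On the other hand, the formula fails for samplers that are only stochastically monotone.

Moreover, the Dirichlet form of the sampler is equivalent, with absolute constants, to
\begin{equation*}
\inf_{g}\left\{ \int |f-g|^{2}\,du+\int c^{2}|g'|^{2}\,du\right\} .
\end{equation*}
This determines the distance of every eigenvalue from $1$ up to constants, and for improper priors it gives a necessary and sufficient condition for the recurrence of Eaton's chain. As an application we find the spectral gap of the slice sampler, up to constants, for every target in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two component Gibbs samplers have long been a testing ground for quantitative Markov chain theory, and sharp rates remain scarce. Diaconis, Khare and Saloff-Coste \cite{DKS1} diagonalized the sampler for the six exponential families with quadratic variance, under conjugate priors. In \cite{DKS2} they showed that the chain is stochastically monotone for every one parameter exponential family and every prior, but their rates depend on an explicit eigenfunction. This leaves the problem of finding the rate for a general family and a general prior. A companion problem, named in \cite{DKS1} as a direction for further work, arises for improper priors. Eaton \cite{Eat} showed that recurrence of the same chain implies admissibility of formal Bayes estimators, and one would like to know when the chain is recurrent. As far as we know, this has been decided only for particular families and priors.

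We solve both problems for all families with monotone likelihood ratio, the first for the $L^{2}$ rate and up to absolute constants. The results fall into two parts.

\begin{enumerate}
\item The first part concerns the spectral gap under a proper prior.

\begin{enumerate}
\item The relaxation time is comparable to an explicit Muckenhoupt characteristic (Theorem \ref{gap}).

\item This fails if the likelihood ratio order is weakened to the stochastic order (Example \ref{counter}).
\end{enumerate}

\item The second part compares the entire Dirichlet form, for proper and improper priors alike, with that of a diffusion on an interval (Theorem \ref{forms}). We deduce

\begin{enumerate}
\item two sided bounds for all eigenvalues (Corollary \ref{spectrum}),

\item an integral test that characterizes recurrence (Theorem \ref{recurrence}).
\end{enumerate}
\end{enumerate}

The main tools are a multiplicative inequality for the flux of the chain across an interval, and a Whitney type decomposition of the parameter set. We have not optimized the constants. Nor do we estimate the total variation distance from a fixed starting point, as is done in the examples of \cite{DKS1}.

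Here is the setting. Let $\Theta $ and $\X$ be Borel subsets of $\mathbb{R}$, let $m$ be a $\sigma $-finite measure on $\X$, and let $p(\theta ,x)$ be a Borel family of probability densities with respect to $m$. We assume \emph{monotone likelihood ratio}:
\begin{equation}
p(\theta ,x')\,p(\theta ',x)\leq p(\theta ,x)\,p(\theta ',x'),\qquad \theta <\theta ',\ x<x'.  \label{MLR}
\end{equation}
A \emph{prior} is a nonzero Borel measure $\nu $ on $\Theta $ such that $\nu (\Theta \cap [\theta ,\theta '])<\infty $ for $\theta ,\theta '\in \Theta $, and such that
\begin{equation*}
q(x)\equiv \int p(\theta ,x)\,d\nu (\theta )<\infty \qquad \text{for a.e. }x.
\end{equation*}
It is \emph{proper} if it has total mass $1$. We discard the points where $q$ is $0$ or $\infty $, and put $dP=p\,d\nu \,dm$. The posterior mean $Tf(x)=q(x)^{-1}\int f(\theta )p(\theta ,x)\,d\nu (\theta )$ is a contraction from $L^{2}(\nu )$ to $L^{2}(q\,dm)$.

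The Gibbs sampler draws $x$ given $\theta $ and then $\theta $ given $x$. Its $\theta $-chain has transition operator $K=T^{\ast }T$, and its $x$-chain has transition operator $TT^{\ast }$. The Dirichlet form of the $\theta $-chain is the Bayes risk
\begin{equation}
\E(f)\equiv \langle (I-K)f,f\rangle =\min_{h}\int |f(\theta )-h(x)|^{2}\,dP,\qquad f\in L^{2}(\nu ),  \label{risk}
\end{equation}
the minimum being attained at $h=Tf$. For a proper prior, the \emph{relaxation time} is
\begin{equation*}
\trel\equiv \left( 1-\Vert K\Vert _{L_{0}^{2}(\nu )}\right) ^{-1},
\end{equation*}
where $L_{0}^{2}$ consists of the functions of mean zero. It is the best constant in $\Var f\leq \trel\,\E(f)$, and it is the same for both chains. For a general prior, the chain is \emph{recurrent} if there are $f_{n}\in L^{2}(\nu )$ with
\begin{equation}
0\leq f_{n}\leq 1,\qquad f_{n}\rightarrow 1\ \text{a.e.},\qquad \E(f_{n})\rightarrow 0.  \label{def rec}
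\end{equation}
This is the usual Dirichlet form criterion \cite[Theorem 1.6.3]{FOT}.

We pass to the \emph{quantile scale}. There are an interval $(a,b)$, possibly unbounded, and a nondecreasing map $u\mapsto \theta (u)$, defined almost everywhere, that carries Lebesgue measure on $(a,b)$ to $\nu $. For a proper prior we take $(a,b)=(0,1)$. The family $p(\theta (u),x)$ again satisfies (\ref{MLR}), and we denote it by $p(u,x)$. If $\Pi $ is the conditional expectation given $\theta (u)$, the new Dirichlet form is $\E(\Pi f)+\Vert f-\Pi f\Vert ^{2}$. Thus $K$ is replaced by $K\oplus 0$, and neither the relaxation time nor recurrence is affected. From now on the prior is Lebesgue measure, and $\Vert \cdot \Vert $ is the norm of $L^{2}(a,b)$.

For $E\subset (a,b)$ let $q_{E}(x)=\int_{E}p(u,x)\,du$, so that $\int q_{E}\,dm=|E|$. Define
\begin{equation}
c(u)\equiv \int \frac{q_{(a,u)}\,q_{(u,b)}}{q}\,dm,\qquad e(u)\equiv \int \min \left\{ q_{(a,u)},q_{(u,b)}\right\} dm.  \label{def c}
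\end{equation}
These are the Bayes risks for deciding on which side of $u$ the parameter lies, under quadratic loss and under zero-one loss respectively. They satisfy $\frac12e\leq c\leq e$.

For an interval $I$, we use a subscript $I$ for the objects obtained by restricting the prior to $I$. The following lemma lets us localize.

\begin{lemma}
\label{restrict}If the intervals $I_{k}$ are disjoint, then $\sum_{k}\E_{I_{k}}(f)\leq \E(f)$.
\end{lemma}

\begin{proof}
Use the function $h=Tf$ in the formula (\ref{risk}) for each $\E_{I_{k}}(f)$.
\end{proof}

Two classes of examples should be kept in mind. Both are worked out in the Appendix or covered by Corollary \ref{data}.

\begin{enumerate}
\item Every exponential family $p(\theta ,x)=e^{\theta x}/Z(\theta )$ satisfies (\ref{MLR}), whatever $m$ may be. So does every location family with log-concave density.

\item The observation may lie in any space, provided that the likelihood depends on it through a real statistic $x$. The slice sampler is of this form, with $\theta $ the height of the slice and $x$ the value of the target density.
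\end{enumerate}

We first review the theory for diffusions that serves as our model.

\section{Diffusion theory}

The weighted Hardy inequality was characterized by Muckenhoupt \cite{Muc}. We need the following case.

\begin{theorem}
\label{Hardy}Let $w\geq 0$ be measurable on a bounded interval $(\alpha ,\beta )$, and let $B=\sup_{\alpha <u<\beta }(\beta -u)\int_{\alpha }^{u}w^{-2}$ be finite. Then for $g$ locally absolutely continuous on $[\alpha ,\beta )$,
\begin{equation*}
\int_{\alpha }^{\beta }|g-g(\alpha )|^{2}\leq 4B\int_{\alpha }^{\beta }w^{2}|g'|^{2}.
\end{equation*}
\end{theorem}

Applied on each side of a median, this determines the spectral gap of a one dimensional diffusion up to constants; see Bobkov and G\"{o}tze \cite{BoGo}. Miclo \cite{Mic} and Chen \cite{Che} obtained the analogue for birth and death chains. These results are the closest precedents for Theorem \ref{gap}, and they rely on the chain having no long jumps.

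For general reversible chains, Cheeger's inequality \cite{LaSo} places the relaxation time between constant multiples of $\Phi ^{-1}$ and $\Phi ^{-2}$, where $\Phi $ is the conductance. Theorem \ref{gap} says where in this range it lies. Upper bounds for Gibbs samplers in any dimension are available under isoperimetric hypotheses on the target, for instance in \cite{GDK}.

The link between admissibility and recurrence goes back to Brown \cite{Bro}, who used a diffusion for the normal mean, and to Johnstone \cite{Joh}, who used a birth and death process for the Poisson mean. Eaton's chain \cite{Eat} is defined for every model. Its recurrence has been studied for particular families in \cite{HoRo}, \cite{HoSc}, \cite{HMS} and \cite{EHJL}. Theorem \ref{recurrence} shows that under (\ref{MLR}) it is always governed by a diffusion.

We end this section with the standard reduction to monotone functions, including its short proof.

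\begin{lemma}
\label{monotone}Let the prior be proper and let $\tau \geq 1$. If $\Var f\leq \tau \,\E(f)$ for all bounded nondecreasing $f$, then $\trel\leq \tau $.
\end{lemma}

\begin{proof}
The likelihood ratio order implies the stochastic order. So by (\ref{MLR}), both $T$ and $T^{\ast }$ preserve bounded nondecreasing functions, and hence so does $K$. Let $f$ be such a function with mean zero, let $\sigma $ be its spectral measure on $[0,1]$, and put $\lambda =1-1/\tau $. The hypothesis applied to $K^{n}f$ gives
\begin{equation*}
\int r^{2n}(r-\lambda )\,d\sigma (r)\leq 0\qquad \text{for all }n.
\end{equation*}
Letting $n\rightarrow \infty $ shows that $\sigma ((\lambda ,1])=0$. Such functions span a dense subspace of $L_{0}^{2}$, so $\Vert K\Vert _{L_{0}^{2}}\leq \lambda $.
\end{proof}

\section{Flux theory}

For intervals $E,F$ we write $E<F$ if $E$ lies to the left of $F$. Integrating (\ref{MLR}) gives
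\begin{equation}
q_{E}(y)\,q_{F}(x)\leq q_{E}(x)\,q_{F}(y),\qquad E<F,\ x<y.  \label{TP q}
\end{equation}
We often use this as a \emph{crossing property}: for $E<F$ and $\lambda \geq 0$,
\begin{equation}
\begin{aligned}
&\text{if }q_{F}(x_{0})>0\text{ and }q_{E}(x_{0})\leq \lambda q_{F}(x_{0}),\text{ then }q_{E}(x)\leq \lambda q_{F}(x)\text{ for all }x\geq x_{0};\\
&\text{if }q_{E}(x_{0})>0\text{ and }q_{F}(x_{0})\leq \lambda q_{E}(x_{0}),\text{ then }q_{F}(x)\leq \lambda q_{E}(x)\text{ for all }x\leq x_{0}.
\end{aligned}
\label{cross}
\end{equation}

The stationary joint law of two consecutive states of the $\theta $-chain is
\begin{equation*}
J(E,F)\equiv \int \frac{q_{E}\,q_{F}}{q}\,dm.
\end{equation*}
It is a symmetric, absolutely continuous measure on $(a,b)^{2}$ with Lebesgue marginals, and
\begin{equation}
\E(f)=\iint_{u<v}|f(v)-f(u)|^{2}\,dJ(u,v).  \label{double}
\end{equation}
We use (\ref{double}) to define $\E(f)$ for all measurable $f$. Then $\E^{1/2}$ is a seminorm, and $\E(f)\leq \Vert f\Vert ^{2}$.

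For $E<E'$ and $F<F'$ we have, when the terms are finite,
\begin{equation}
J(E,F')\,J(E',F)\leq J(E,F)\,J(E',F').  \label{TP J}
\end{equation}
This is the basic composition formula of total positivity \cite{Kar}: the right side minus the left side equals
\begin{equation*}
\iint_{x<y}\frac{\left[ q_{E}(x)q_{E'}(y)-q_{E}(y)q_{E'}(x)\right] \left[ q_{F}(x)q_{F'}(y)-q_{F}(y)q_{F'}(x)\right] }{q(x)q(y)}\,dm(x)\,dm(y),
\end{equation*}
which is nonnegative by (\ref{TP q}). Define the \emph{flux} across $[s,t]$ by
\begin{equation*}
\Gamma (s,t)=\Gamma (t,s)\equiv J\big((a,s),(t,b)\big),\qquad s\leq t,
\end{equation*}
so that $c(u)=\Gamma (u,u)$.

\begin{lemma}
\label{basic}The functions $c$ and $e$ are finite, $1$-Lipschitz, and at most $\min \{u-a,b-u\}$. Their common zero set has measure zero. For a bounded interval $I=(s,t)$ with $a<s<t<b$,
\begin{equation}
2\Gamma (s,t)=c(s)+c(t)-|I|+J(I,I).  \label{identity}
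\end{equation}
\end{lemma}

\begin{proof}
Put $L=(a,s)$ and $R=(t,b)$, and pick $x_{0}$ with $q_{I}(x_{0})>0$. By (\ref{cross}) there is $\lambda <\infty $ with $q_{L}\leq \lambda q_{I}$ on $x\geq x_{0}$ and $q_{R}\leq \lambda q_{I}$ on $x\leq x_{0}$. Hence $c(s)\leq e(s)\leq (1+\lambda )|I|<\infty $. The bounds $|e(t)-e(s)|\leq |I|$ and $e(u)\leq \min \{u-a,b-u\}$ are immediate from (\ref{def c}). Next,
\begin{equation*}
c(s)=J(L,I)+\Gamma (s,t),\qquad c(t)=J(I,R)+\Gamma (s,t),\qquad |I|=J(L,I)+J(I,I)+J(I,R).
\end{equation*}
These identities give $|c(t)-c(s)|\leq |I|$ and (\ref{identity}).

Finally, divide a compact interval $Q\subset (a,b)$ into $n$ equal parts, and let $I_{i}$ be the convex hull of the zeros of $c$ in the $i$th part. By (\ref{identity}), $|I_{i}|\leq J(I_{i},I_{i})$. So the zeros in $Q$ have measure at most $\sum_{i}J(I_{i},I_{i})$. This tends to $0$ as $n\rightarrow \infty $, because $J$ is finite and absolutely continuous on $Q\times Q$.
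\end{proof}

The next lemma controls the long jumps of the chain.

\begin{lemma}
\label{decay}If $s\leq t$ and $c>0$ on $[s,t]$, then
\begin{equation*}
\Gamma (s,t)\leq \sqrt{c(s)c(t)}\,\exp \left( -\frac12\int_{s}^{t}\frac{du}{c(u)}\right) .
\end{equation*}
\end{lemma}

\begin{proof}
Put $\rho (s,t)=\Gamma (s,t)/\sqrt{c(s)c(t)}$. For $s<r<t$ consider
\begin{equation*}
E=(a,s),\qquad E'=(s,r),\qquad F=(r,t),\qquad F'=(t,b).
\end{equation*}
Expanding each factor into its pieces, we find
\begin{equation*}
\Gamma (s,r)\Gamma (r,t)-\Gamma (s,t)c(r)=J(E,F)J(E',F')-J(E,F')J(E',F)\geq 0
\end{equation*}
by (\ref{TP J}). Thus $\rho (s,t)\leq \rho (s,r)\rho (r,t)$.

Divide $[s,t]$ into equal intervals $I_{i}=[t_{i},t_{i+1}]$ of length $\delta $, and put $c_{i}=c(t_{i})$. Since $c$ is Lipschitz and bounded below on $[s,t]$, we have $c_{i}+c_{i+1}=2\sqrt{c_{i}c_{i+1}}+O(\delta ^{2})$. So (\ref{identity}) gives
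\begin{equation*}
\rho (t_{i},t_{i+1})=1+O(\delta ^{2})-\frac{\delta -J(I_{i},I_{i})}{2\sqrt{c_{i}c_{i+1}}}.
\end{equation*}
Use $1+z\leq e^{z}$, multiply over $i$, and let $\delta \rightarrow 0$. As in Lemma \ref{basic}, $\sum_{i}J(I_{i},I_{i})\rightarrow 0$, and the lemma follows.
\end{proof}

Call $g$ \emph{regular} if it is locally absolutely continuous on the open set $\{c>0\}$, and for such $g$ put
\begin{equation*}
\D(g)\equiv \int_{a}^{b}c(u)^{2}|g'(u)|^{2}\,du.
\end{equation*}

\begin{proposition}
\label{upper}$\E(g)\leq 4\D(g)$ for every regular $g$.
\end{proposition}

\begin{proof}
If $c(s)=0$, then $J$ gives no mass to the pairs $u<s<v$. Applying this to the countably many endpoints of components of $\{c>0\}$, we see that $J$-almost every pair lies in a single component. So we may work on one component. There we write $g(v)-g(u)=\int_{u}^{v}g'$ in (\ref{double}) and obtain
\begin{equation*}
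\iint_{u<v}|g(v)-g(u)|^{2}\,dJ\leq \iint \Gamma (s,t)|g'(s)||g'(t)|\,ds\,dt.
\end{equation*}
Change variable by $dz=du/c(u)$, and put $G=c^{3/2}|g'|$. By Lemma \ref{decay} and Young's inequality, the last integral is at most
\begin{equation*}
\iint e^{-|z-z'|/2}G(z)G(z')\,dz\,dz'\leq 4\int G^{2}\,dz=4\int c^{2}|g'|^{2}\,du. \qedhere
\end{equation*}
\end{proof}

\section{Problems, statements of theorems, and short proofs}

We answer the following questions for every family satisfying (\ref{MLR}).

\begin{enumerate}
\item Can the relaxation time be computed, up to absolute constants, from the likelihood and the prior, without knowing any eigenfunction? Can the rest of the spectrum?

\item For which improper priors is the chain recurrent?
\end{enumerate}

\subsection{A spectral gap theorem}

\begin{theorem}
\label{gap}Let the prior be proper, and let
\begin{equation}
A\equiv \sup_{0<u<1}\min \{u,1-u\}\left\vert \int_{1/2}^{u}\frac{dv}{c(v)^{2}}\right\vert \in [1,\infty ].  \label{def A}
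\end{equation}
Then
\begin{equation*}
\tfrac18A\leq \trel\leq 13A.
\end{equation*}
\end{theorem}

The bound $A\geq 1$ follows from $c(v)\leq \min \{v,1-v\}$. If $A_{e}$ denotes (\ref{def A}) with $e$ in place of $c$, then $A_{e}\leq A\leq 4A_{e}$, and so
\begin{equation}
\tfrac18A_{e}\leq \trel\leq 52A_{e}.  \label{gap e}
\end{equation}

\subsection{A counterexample}

Stochastic monotonicity, the property used in \cite{DKS2}, is not enough for Theorem \ref{gap}. We see this by the familiar device of mixing a slow chain with independent sampling.

\begin{example}
\label{counter}Let $N\geq 2$, let $m$ be counting measure on $\{1,\dots ,N\}$, and put
\begin{equation*}
p(u,x)=\left( 1-\frac1N\right) \one_{\{x=\lceil Nu\rceil \}}+\frac{1}{N^{2}},\qquad 0<u<1.
\end{equation*}
The law of $x$ given $u$ and the law of $u$ given $x$ are both stochastically increasing. If $f$ has mean zero, then $Tf(x)$ is $1-\frac1N$ times the average of $f$ over the $x$th cell. Hence $\trel=(1-(1-\frac1N)^{2})^{-1}\leq N$. On the other hand, comparing $x$ with $\lceil Nu\rceil $ gives a test with error at most $2/N$. So $c\leq e\leq 2/N$, and the choice $u=\frac14$ in (\ref{def A}) gives $A\geq N^{2}/64$.
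\end{example}

\subsection{Equivalence of Dirichlet forms}

Our main theorem treats all functions at once. It is a two sided counterpart of the principle, due to Ziv and Zakai \cite{ZiZa}, that estimation error can be bounded through the errors of binary tests. Define
\begin{equation*}
\Sm(f)\equiv \inf \left\{ \Vert f-g\Vert ^{2}+\D(g):g\text{ regular}\right\} .
\end{equation*}

\begin{theorem}
\label{forms}For every prior, proper or not, and every $f\in L^{2}(a,b)$,
\begin{equation*}
\tfrac15\E(f)\leq \Sm(f)\leq C_{0}\,\E(f),\qquad C_{0}=2\cdot 10^{6}.
\end{equation*}
\end{theorem}

Let $\mathcal{L}g=-(c^{2}g')'$ be the self-adjoint operator associated with the closed form $\D$, defined on all regular $g\in L^{2}$ with $\D(g)<\infty $. Let $\mu _{0}\leq \mu _{1}\leq \cdots $ be the min-max values of $\mathcal{L}$, and let $1-\lambda _{0}\leq 1-\lambda _{1}\leq \cdots $ be those of $I-K$.

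\begin{corollary}
\label{spectrum}For every $j\geq 0$,
\begin{equation*}
\frac{1}{C_{0}}\,\frac{\mu _{j}}{1+\mu _{j}}\leq 1-\lambda _{j}\leq 5\,\frac{\mu _{j}}{1+\mu _{j}}.
\end{equation*}
\end{corollary}

\begin{proof}
By the spectral theorem, $\Sm(f)=\langle \mathcal{L}(I+\mathcal{L})^{-1}f,f\rangle $. Now apply Theorem \ref{forms} and the min-max principle.
\end{proof}

\subsection{A recurrence theorem}

\begin{theorem}
\label{recurrence}The chain is recurrent \emph{if and only if}
\begin{equation}
\int_{a}^{u}\frac{dv}{c(v)^{2}}=\int_{u}^{b}\frac{dv}{c(v)^{2}}=\infty \qquad \text{for every }u\in (a,b).  \label{test}
\end{equation}
\end{theorem}

At a finite endpoint the integral always diverges, by Lemma \ref{basic}. So (\ref{test}) is a condition only at the ends where the prior has infinite mass.

\subsection{The criteria in the data variable}

The roles of $\theta $ and $x$ can be exchanged, and this gives formulas in which no posterior has to be computed. Suppose that the distribution functions $F_{\theta }$ of $x$ are continuous. For integer valued data this is arranged by adding an independent uniform variable to $x$, which does not change the $\theta $-chain. Let $dM=q\,dm$ be the marginal measure, and put
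\begin{equation*}
\widetilde{c}(x)\equiv \int F_{\theta }(x)\big(1-F_{\theta }(x)\big)\,d\nu (\theta ).
\end{equation*}

\begin{corollary}
\label{data}Suppose that $M(\X\cap [x,x'])<\infty $ for $x,x'\in \X$.

\begin{enumerate}
\item If the prior is proper, $M(x)=\int F_{\theta }(x)\,d\nu (\theta )$ and $M(x_{0})=\frac12$, then $\frac18\widetilde{A}\leq \trel\leq 13\widetilde{A}$, where
\begin{equation*}
\widetilde{A}=\sup_{0<M(x)<1}\min \{M(x),1-M(x)\}\left\vert \int_{x_{0}}^{x}\frac{dM}{\widetilde{c}^{\,2}}\right\vert .
\end{equation*}

\item The $\theta $-chain is recurrent if and only if $\int \widetilde{c}^{\,-2}\,dM=\infty $ over every half line of positive $M$-measure.
\end{enumerate}
\end{corollary}

\begin{proof}
The $x$-chain is the parameter chain of the model with prior $M$ and likelihood $p(\theta ,x)/q(x)$, which satisfies (\ref{MLR}). For this model, the first function in (\ref{def c}) takes the value $\widetilde{c}(x)$ at the quantile of $x$. The two chains have the same relaxation time. They are also recurrent together, as observed in \cite{HoRo}. Indeed, if $f_{n}$ satisfies (\ref{def rec}), then so does $Tf_{n}$ for the $x$-chain, by (\ref{risk}) and dominated convergence, and the converse is symmetric. Now apply Theorems \ref{gap} and \ref{recurrence}.
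\end{proof}

\section{Proof of Theorem \protect\ref{gap}}

\subsection{The lower bound}

Fix $\frac12<u<1$ and $n\geq 1$. Put
\begin{equation*}
w=\min \{c^{-2},n\}\,\one_{(1/2,u)},\qquad g(v)=\int_{0}^{v}w,\qquad R=\int_{0}^{1}w.
\end{equation*}
Then $\D(g)\leq R$. Since $g$ vanishes on $(0,\frac12)$ and equals $R$ on $(u,1)$, we have $\Var g\geq \frac12\Vert g\Vert ^{2}\geq \frac12(1-u)R^{2}$. By Proposition \ref{upper},
\begin{equation*}
\trel\geq \frac{\Var g}{4\D(g)}\geq \frac18(1-u)R.
\end{equation*}
Let $n\rightarrow \infty $, and argue symmetrically for $u<\frac12$. This gives $\trel\geq \frac18A$.

\subsection{The upper bound}

We may assume $A<\infty $. Then $c>0$ on $(0,1)$, since $c^{-2}$ is not integrable on either side of a zero of the Lipschitz function $c$. Let $f$ be bounded and nondecreasing, so that almost everywhere
\begin{equation*}
f(u)=f(0+)+\int \one_{\{u>t\}}\,df(t).
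\end{equation*}
By (\ref{double}),
\begin{equation}
\E(f)=\iint \Gamma (s,t)\,df(s)\,df(t).  \label{Hoeffding}
\end{equation}

We smooth each step at its own scale. Let $I_{t}\subset (0,1)$ be the interval with center $t$ and length $c(t)$, and define
\begin{equation*}
g(u)=f(0+)+\int \frac{|I_{t}\cap (0,u)|}{c(t)}\,df(t),\qquad \Psi (u)=\int \one_{I_{t}}(u)\,df(t).
\end{equation*}
Then $g$ is absolutely continuous. Since $c\leq \frac32c(t)$ on $I_{t}$, we have almost everywhere
\begin{equation*}
|f-g|\leq \tfrac12\Psi ,\qquad c\,g'\leq \tfrac32\Psi .
\end{equation*}
By (\ref{identity}) and $\Gamma \geq 0$,
\begin{equation*}
|I_{s}\cap I_{t}|\leq \left( \frac{c(s)+c(t)}{2}-|t-s|\right) _{+}\leq \Gamma (s,t).
\end{equation*}
So (\ref{Hoeffding}) gives $\Vert \Psi \Vert ^{2}\leq \E(f)$. Theorem \ref{Hardy}, applied on each side of $\frac12$, gives $\Vert g-g(\frac12)\Vert ^{2}\leq 4A\,\D(g)$. Therefore
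\begin{equation*}
(\Var f)^{1/2}\leq \Vert f-g\Vert +\Vert g-g(\tfrac12)\Vert \leq \left( \tfrac12+3\sqrt{A}\right) \E(f)^{1/2}.
\end{equation*}
As $A\geq 1$, we have $(\frac12+3\sqrt{A})^{2}\leq 13A$. Lemma \ref{monotone} completes the proof. \qed

\section{Proof of Theorem \protect\ref{forms}}

For regular $g$, Proposition \ref{upper} gives
\begin{equation*}
\E(f)^{1/2}\leq \Vert f-g\Vert +2\D(g)^{1/2}\leq \sqrt{5}\left( \Vert f-g\Vert ^{2}+\D(g)\right) ^{1/2},
\end{equation*}
which is the first inequality. For the second we must construct a regular $g$ with
\begin{equation}
\Vert f-g\Vert ^{2}+\D(g)\leq C_{0}\,\E(f).  \label{goal}
\end{equation}
Now $f$ need not be monotone, so (\ref{Hoeffding}) has cancellation and the preceding argument does not apply. Instead we split the chain into restrictions and a projection, in the spirit of the decomposition method of \cite{JSTV}. The difficulty is to choose the pieces so that each restricted chain is fast, while the projected chain moves mainly between neighbors.

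Until the last subsection we assume that $(a,b)$ is bounded, and we set $e(a)=e(b)=0$.

\subsection{The decomposition}

Call $s\in [a,b]$ an \emph{anchor} if
\begin{equation}
e(r)\geq e(s)-\tfrac19|r-s|\qquad \text{for all }r\in [a,b].  \label{anchor}
\end{equation}
These are the points produced by Ekeland's variational principle \cite{Eke}. Every point of $Z=\{e=0\}$ is an anchor. By Zorn's lemma there is a maximal set $N\supset Z$ of anchors such that
\begin{equation}
|s-t|\geq 3\big(e(s)+e(t)\big)\qquad \text{for distinct }s,t\in N.  \label{separated}
\end{equation}
By (\ref{separated}), every accumulation point of $N$ lies in $Z$. So $N$ is closed, the points of $N\setminus Z$ are isolated in $N$, and $|N|=0$ by Lemma \ref{basic}. We call the components of $(a,b)\setminus N$ the \emph{pieces}.

\begin{lemma}
\label{Whitney}$\dist(r,N)\leq 9e(r)$ for all $r\in [a,b]$.
\end{lemma}

\begin{proof}
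Let $r^{\ast }$ minimize $s\mapsto e(s)+\frac19|s-r|$ on $[a,b]$. By the triangle inequality $r^{\ast }$ is an anchor, and by comparison with $s=r$,
\begin{equation*}
|r-r^{\ast }|\leq 9\big(e(r)-e(r^{\ast })\big).
\end{equation*}
By maximality there is $t\in N$ with $|r^{\ast }-t|\leq 3(e(r^{\ast })+e(t))$. Since $t$ is an anchor, $e(t)\leq e(r^{\ast })+\frac19|r^{\ast }-t|$. Hence $|r^{\ast }-t|\leq 9e(r^{\ast })$. Add the two estimates.
\end{proof}

\subsection{The restricted chains}

Restricting the prior to a piece could create a bottleneck, since its points might communicate mainly through the outside. The anchor condition rules this out.

\begin{lemma}
\label{local}If $I=(s,t)$ is a piece and $r\in I$, then $e_{I}(r)\geq \frac{1}{45}\min \{r-s,t-r\}$.
\end{lemma}

\begin{proof}
Write
\begin{equation*}
q_{1}=q_{(a,s)},\quad q_{2}=q_{(s,r)},\quad q_{3}=q_{(r,t)},\quad q_{4}=q_{(t,b)},
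\end{equation*}
so that $q_{I}=q_{2}+q_{3}$ and $e_{I}(r)=\int \min \{q_{2},q_{3}\}\,dm$. Put
\begin{equation*}
U=\{q_{1}<q_{I}+q_{4}\},\qquad V=\{q_{4}<q_{1}+q_{I}\}.
\end{equation*}
Then $e(s)=\int_{U}q_{1}+\int_{U^{c}}(q_{I}+q_{4})$, and so
\begin{equation*}
e(r)\leq \int_{U}(q_{1}+q_{2})+\int_{U^{c}}(q_{3}+q_{4})=e(s)+2\int_{U}q_{2}-(r-s).
\end{equation*}
Since $s$ is an anchor, we get the first of the following bounds. The second is symmetric.
\begin{equation*}
\int_{U}q_{2}\,dm\geq \tfrac49(r-s),\qquad \int_{V}q_{3}\,dm\geq \tfrac49(t-r).
\end{equation*}

\textbf{Case 1}: Suppose that $q_{2}\leq q_{3}$ throughout $U$, or that $q_{3}\leq q_{2}$ throughout $V$. Then the preceding bounds give $e_{I}(r)\geq \frac49\min \{r-s,t-r\}$.

\textbf{Case 2}: Otherwise there are $x_{1}\in U$ with $q_{2}(x_{1})>q_{3}(x_{1})$, and $x_{2}\in V$ with $q_{3}(x_{2})>q_{2}(x_{2})$. By (\ref{cross}),
\begin{equation}
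q_{3}\leq q_{2}\ \text{ on }x\leq x_{1},\qquad q_{2}\leq q_{3}\ \text{ on }x\geq x_{2},  \label{sides}
\end{equation}
and in particular $x_{1}<x_{2}$.

We claim that at every point
\begin{equation}
\min \{q_{1},q_{4}\}\leq q_{I}.  \label{no skip}
\end{equation}
First, there is a point $x_{0}$ at which $q_{I}$ exceeds both $q_{1}$ and $q_{4}$. If not, then everywhere
\begin{equation*}
q_{I}\leq \min \{q_{1},q_{I}+q_{4}\}+\min \{q_{1}+q_{I},q_{4}\},
\end{equation*}
and integration gives $|I|\leq e(s)+e(t)$, contrary to (\ref{separated}). Now (\ref{cross}) gives $q_{1}\leq q_{I}$ on $x\geq x_{0}$ and $q_{4}\leq q_{I}$ on $x\leq x_{0}$. This proves (\ref{no skip}).

By (\ref{no skip}) we have $q_{1}\leq 2q_{I}$ on $U$, and so $q_{1}(x_{1})\leq 4q_{2}(x_{1})$. In the same way $q_{4}(x_{2})\leq 4q_{3}(x_{2})$. Using (\ref{cross}) once more,
\begin{equation*}
q_{1}+q_{2}\leq 5q_{2}\ \text{ on }x\geq x_{1},\qquad q_{3}+q_{4}\leq 5q_{3}\ \text{ on }x\leq x_{2}.
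\end{equation*}
Combining this with (\ref{sides}), on each of the ranges $x<x_{1}$, $x_{1}\leq x\leq x_{2}$ and $x>x_{2}$, we obtain
\begin{equation*}
\min \{q_{1}+q_{2},q_{3}+q_{4}\}\leq 5\min \{q_{2},q_{3}\}.
\end{equation*}
Thus $e(r)\leq 5e_{I}(r)$. Finally, $e(r)\geq \frac19\min \{r-s,t-r\}$ by Lemma \ref{Whitney}.
\end{proof}

Let $\bar{f}$ be equal, on each piece $I$, to the average $f_{I}$ of $f$ over $I$. By Lemma \ref{local}, $c_{I}(r)\geq \frac{1}{90}\min \{r-s,t-r\}$. Normalizing the restricted prior divides both $c_{I}$ and lengths by $|I|$, so its characteristic (\ref{def A}) is at most $90^{2}$. Theorem \ref{gap} gives
\begin{equation*}
\int_{I}|f-f_{I}|^{2}\leq 13\cdot 90^{2}\,\E_{I}(f)\leq 325^{2}\,\E_{I}(f).
\end{equation*}
Summing over the pieces by Lemma \ref{restrict}, we get
\begin{equation}
\Vert f-\bar{f}\Vert \leq 325\,\E(f)^{1/2},\qquad \E(\bar{f})^{1/2}\leq \E(f)^{1/2}+\Vert f-\bar{f}\Vert \leq 326\,\E(f)^{1/2}.  \label{fbar}
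\end{equation}

\subsection{The projected chain}

Each $t\in N\setminus Z$ is the common endpoint of two pieces $I=(s,t)$ and $I'=(t,s')$. A fixed proportion of the flux across $t$ passes between these two pieces.

\begin{lemma}
\label{neighbors}$e(t)\leq \frac92J(I,I')$.
\end{lemma}

\begin{proof}
Put $L=(a,s)$ and $R=(t,b)$. We have $J(L,I)\leq e(s)$ and $J(I,R)\leq e(t)$. So by (\ref{separated}),
\begin{equation*}
J(I,I)\geq |I|-e(s)-e(t)\geq 2\big(e(s)+e(t)\big)>0.
\end{equation*}
Now (\ref{TP J}), with rows $L<I$ and columns $I<R$, gives
\begin{equation*}
J(L,R)\leq \frac{J(L,I)}{J(I,I)}\,J(I,R)\leq \tfrac12J(I,R).
\end{equation*}
Hence $c(t)\leq \frac32J(I,R)$. Next put $R'=(s',b)$. Using rows $I<I'$ and columns $I'<R'$, we get in the same way
\begin{equation*}
J(I,R')\leq \frac{J(I',R')}{J(I',I')}\,J(I,I')\leq \tfrac12J(I,I').
\end{equation*}
Hence $J(I,R)\leq \frac32J(I,I')$, and $e(t)\leq 2c(t)\leq \frac92J(I,I')$.
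\end{proof}

Let $d_{t}=f_{I'}-f_{I}$ be the jump of $\bar{f}$ at $t$. Keeping only the neighboring pairs in (\ref{double}), we obtain
\begin{equation}
\sum_{t\in N\setminus Z}e(t)\,d_{t}^{2}\leq \tfrac92\,\E(\bar{f}).  \label{jumps}
\end{equation}

By (\ref{separated}), the intervals $Q_{t}=[t-e(t),t+e(t)]$, $t\in N\setminus Z$, are disjoint, and each contains no point of $N$ other than its center. Let $g$ equal $\bar{f}$ off these intervals, and interpolate linearly across each of them. Then $g$ is regular, because $N$ is locally finite in $\{c>0\}$. On $Q_{t}$ we have $c\leq e\leq 2e(t)$ and $|g'|=|d_{t}|/(2e(t))$. So
\begin{equation*}
\int_{Q_{t}}c^{2}|g'|^{2}\leq 2e(t)d_{t}^{2},\qquad \int_{Q_{t}}|g-\bar{f}|^{2}=\tfrac16e(t)d_{t}^{2}.
\end{equation*}
By (\ref{jumps}), $\Vert g-\bar{f}\Vert ^{2}+\D(g)\leq \frac{13}{6}\cdot \frac92\E(\bar{f})\leq 10\,\E(\bar{f})$. With (\ref{fbar}) this yields
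\begin{equation*}
\left( \Vert f-g\Vert ^{2}+\D(g)\right) ^{1/2}\leq \left( 325+326\sqrt{10}\right) \E(f)^{1/2}\leq 1400\,\E(f)^{1/2},
\end{equation*}
which proves (\ref{goal}) when $(a,b)$ is bounded.

\subsection{Priors of infinite mass}

Let bounded intervals $I_{n}$ increase to $(a,b)$, and write $c_{n}=c_{I_{n}}$. The bounded case and Lemma \ref{restrict} provide functions $g_{n}$, locally absolutely continuous on $\{c_{n}>0\}$, with
\begin{equation*}
\int_{I_{n}}\left( |f-g_{n}|^{2}+c_{n}^{2}|g_{n}'|^{2}\right) \leq C_{0}\,\E(f).
\end{equation*}
The expression $\alpha \beta /(\alpha +\beta )$ increases in both variables. So $c_{n}$ increases to $c$ by monotone convergence, and the convergence is locally uniform by Dini's theorem. Hence the $g_{n}$, for large $n$, are bounded in $H^{1}$ of each compact interval in $\{c>0\}$. A subsequence converges weakly in $H_{\mathrm{loc}}^{1}(\{c>0\})$ to a regular $g$. By lower semicontinuity,
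\begin{equation*}
\int_{Q}\left( |f-g|^{2}+c^{2}|g'|^{2}\right) \leq C_{0}\,\E(f)
\end{equation*}
for every compact $Q\subset \{c>0\}$. Since $\{c=0\}$ has measure zero, (\ref{goal}) follows. \qed

\section{Proof of Theorem \protect\ref{recurrence}}

Assume (\ref{test}), and let compact intervals $[\alpha _{n},\beta _{n}]$ increase to $(a,b)$. Choose a bounded function $w$, compactly supported in $(\beta _{n},b)$, with $0\leq w\leq c^{-2}$ and $\int w\geq n$. Put $f_{n}=1$ on $[\alpha _{n},\beta _{n}]$ and
\begin{equation*}
f_{n}(u)=1-\frac{\int_{\beta _{n}}^{u}w}{\int w},\qquad u>\beta _{n}.
\end{equation*}
Define $f_{n}$ in the same way to the left of $\alpha _{n}$. Then $f_{n}$ has compact support and $\D(f_{n})\leq 2/n$. By Proposition \ref{upper}, the $f_{n}$ satisfy (\ref{def rec}).

Conversely, suppose that $R=\int_{u}^{b}c^{-2}<\infty $ for some $u$; the other end is symmetric. By Lemma \ref{basic}, $b=\infty $ and $c>0$ on $[u,\infty )$. Suppose that $f_{n}$ satisfies (\ref{def rec}). Theorem \ref{forms} gives regular $g_{n}\in L^{2}$ with $\Vert f_{n}-g_{n}\Vert ^{2}+\D(g_{n})\rightarrow 0$. The oscillation of $g_{n}$ on $(u,\infty )$ is at most $(R\,\D(g_{n}))^{1/2}$, by the Cauchy--Schwarz inequality. The infimum of $|g_{n}|$ there is $0$, because $g_{n}\in L^{2}$. So $g_{n}\rightarrow 0$ uniformly on $(u,\infty )$, and hence $f_{n}\rightarrow 0$ in $L^{2}(u,u+1)$. This contradicts $f_{n}\rightarrow 1$ almost everywhere. \qed

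\section{Appendix}

\subsection{The slice sampler}

Let $\varrho $ be a probability density with respect to a $\sigma $-finite measure $\pi _{0}$ on any measurable space. From a point $y$, the slice sampler draws a height $\theta $ uniformly in $(0,\varrho (y))$, and then draws a new point from $\pi _{0}$ conditioned on $\{\varrho >\theta \}$. Put
\begin{equation*}
V(\theta )=\pi _{0}\{\varrho >\theta \},\qquad H(\theta )=\int_{0}^{\theta }V(r)\,dr,
\end{equation*}
and let $H(\theta _{0})=\frac12$. Roberts and Rosenthal \cite{RoRo} gave sufficient conditions on $V$ for geometric ergodicity. Natarovskii, Rudolf and Sprungk \cite{NRS} showed that the spectral gap depends only on $V$, and bounded it below under a concavity condition on $V$. The following bounds are two sided and need no condition.

\begin{corollary}
The relaxation time of the slice sampler satisfies $\frac18B\leq \trel\leq 52B$, where
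\begin{equation*}
B=\sup_{0<H(\theta )<1}\min \{H(\theta ),1-H(\theta )\}\left\vert \int_{\theta _{0}}^{\theta }\frac{V(r)\,dr}{\big(H(2r)-H(r)\big)^{2}}\right\vert .
\end{equation*}
\end{corollary}

\begin{proof}
The sampler and its chain of heights have the form $TT^{\ast }$ and $T^{\ast }T$, so they have the same relaxation time. The chain of heights is the $\theta $-chain for the prior $V(\theta )\,d\theta $ and the statistic $x=\varrho (y)$. Here $m$ is the image of $\pi _{0}$ on $(0,\infty )$, and $p(\theta ,x)=\one_{\{x>\theta \}}/V(\theta )$ satisfies (\ref{MLR}). At the quantile $u=H(\theta )$ we have $q_{(0,u)}=\min \{\theta ,x\}$ and $q_{(u,1)}=(x-\theta )_{+}$. Hence
\begin{equation*}
e(u)=\int \min \{\theta ,(\varrho -\theta )_{+}\}\,d\pi _{0}=H(2\theta )-H(\theta ).
\end{equation*}
Now apply (\ref{gap e}).
\end{proof}

\subsection{Location families}

Let $p(\theta ,x)=\phi (x-\theta )$, where $\phi $ is a positive log-concave density with distribution function $F$. Let $\nu $ be any prior for which $q=\nu \ast \phi $ is locally integrable. Then $\widetilde{c}=\nu \ast (F(1-F))$, and Corollary \ref{data} shows that Eaton's chain is recurrent if and only if
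\begin{equation*}
\int_{0}^{\infty }\frac{\nu \ast \phi }{\big(\nu \ast (F(1-F))\big)^{2}}\,dx=\int_{-\infty }^{0}\frac{\nu \ast \phi }{\big(\nu \ast (F(1-F))\big)^{2}}\,dx=\infty .
\end{equation*}
For the logistic density $F(1-F)=\phi $, and the integrand is simply $1/q$. The test then has the same form as Brown's one dimensional test \cite{Bro}. For a proper prior in the logistic case, $\widetilde{A}$ is exactly the Muckenhoupt characteristic of the marginal density $q$. So the relaxation time of the sampler is comparable to the Poincar\'{e} constant of $q$, uniformly in the prior.

\subsection{Rotation invariant priors for a normal mean}

Let $X\sim N(\theta ,I_{n})$ in $\mathbb{R}^{n}$, and let $\nu $ be a rotation invariant, locally finite prior with locally integrable marginal density. Averaging $f_{n}$ over rotations preserves (\ref{def rec}), since $\E$ is convex and invariant. For radial $f$ the posterior mean is radial. So Eaton's chain is recurrent if and only if the chain of the reduced model $(|\theta |,|X|)$ is recurrent. The reduced model is the noncentral chi family, which satisfies (\ref{MLR}); see \cite{Kar}. Put
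\begin{equation*}
F_{\theta }(r)=\Pr\nolimits_{\theta }(|X|\leq r),\qquad M(r)=\int F_{\theta }(r)\,d\nu (\theta ).
\end{equation*}
By Corollary \ref{data}, the chain on $\mathbb{R}^{n}$ is recurrent if and only if
\begin{equation*}
\int_{1}^{\infty }\left( \int F_{\theta }(r)\big(1-F_{\theta }(r)\big)\,d\nu (\theta )\right) ^{-2}dM(r)=\infty .
\end{equation*}
For Lebesgue measure, both $M'(r)$ and the inner integral are of order $r^{n-1}$, and we recover the classical condition $n\leq 2$.

\end{document}
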